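\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Limit Law of the Fibonacci Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum walks, CMV matrices, Fibonacci sequence, weak limit theorem}

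\begin{abstract}
We determine the asymptotic distribution of the distance $|X_t|$ traveled by a quantum walk whose coins follow a Fibonacci sequence in space. For every environment and every initial state, and without averaging in time, the law of $|X_t|$ is asymptotic in the Kolmogorov distance to the law of $1/\nu(E-1/t,E+1/t)$. Here $\nu$ is the density of states and the quasi-energy $E$ is drawn from the spectral measure of the state. We deduce a weak limit theorem: for almost every environment, $\log|X_t|/\log t$ converges in distribution to the local dimension of $\nu$ at $E$. This does not extend to all environments. A reflection symmetric environment has a different limit, and a generic one has none. We also obtain the best lower bound for the transport exponents that holds almost surely for all moments, and show that these exponents can depend on the environment.
\end{abstract}

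\maketitle

\section{Introduction}

An extended CMV matrix is a unitary operator on $\ell^2(\Z)$ of the form
$$
\mathcal E=\Big(\bigoplus_{n\text{ even}}\Theta_n\Big)\Big(\bigoplus_{n\text{ odd}}\Theta_n\Big),\qquad
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},
$$
where $|\alpha_n|<1$, $\rho_n=(1-|\alpha_n|^2)^{1/2}$, and $\Theta_n$ acts on the coordinates $n,n+1$. When every second Verblunsky coefficient $\alpha_n$ vanishes, $\mathcal E$ performs one step of a coined quantum walk on the line \cite{CGMV}. A measurement after $t$ steps produces a random position $X_t$, and the basic problem is to find its distribution for large $t$. For a constant coin the spectrum is absolutely continuous, and $X_t/t$ has a weak limit \cite{Ko}.

\bigskip

We solve this problem for $|X_t|$ when two coins are arranged according to the Fibonacci substitution. The spectrum is then singular continuous. Damanik, Munger, and Yessen \cite{DMY} proved a positive lower bound for the time-averaged transport exponents of this walk. Damanik, Fillman, and Ong \cite{DFO} added upper and lower bounds that become sharp in an asymptotic regime. For the related Fibonacci Hamiltonian, Damanik, Gorodetski, and Yessen \cite{DGY} computed the exponent of the fastest part of the wave packet and showed that it does not depend on the environment; see \cite{Cao} for Sturmian potentials. Killip, Kiselev, and Last \cite{KKL} bounded the slow part on time average. Leclerc \cite{Le} proved power decay of the phase-averaged return amplitude at weak coupling. None of these results determines the distribution of the position. Moments, in particular, can be dominated by a vanishing fraction of the wave packet.

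In Section~\ref{s.law} we locate the whole wave packet at all large times. The part with quasi-energy $E$ is found at the distance at which the mean level spacing near $E$ equals $1/t$. This is Thouless' heuristic, which was applied to Fibonacci chains by Pi\'echon \cite{Pi}. We show that it gives the distribution function of $|X_t|$ with an error that tends to zero uniformly. The main difficulty is to exclude partial revivals at exceptional times, which self-similarity alone permits.

In Section~\ref{s.app} we derive the weak limit theorem and decide whether it holds for all environments. We also deduce a stronger form of the bound in \cite{DMY}, as well as its optimal almost sure version.

Several ideas are borrowed. Rescaling limits of canonical systems were used for local spectral asymptotics in \cite{ELS}. Fourier decay is derived from renewal or local limit theorems in \cite{LS,ARW}. Our measures are matrix-valued and not stationary, so we prove the renewal estimate we need by a maximum principle of Choquet--Deny type. Our use of localized polynomials follows \cite{MT}. The facts from hyperbolic dynamics that we quote are collected in the appendix.

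\section{The Position of the Walker in a Fibonacci Environment}\label{s.law}

\subsection{The Model}

Let $S$ be the substitution $a\mapsto ab$, $b\mapsto a$. Write $F_k\asymp\phi^k$ for the length of $S^k(a)$, where $\phi$ is the golden mean. The Fibonacci subshift $\Omega$ consists of the $\omega\in\{a,b\}^\Z$ all of whose finite subwords occur in some $S^k(a)$. It is minimal and carries a unique invariant probability measure $\mathbb P$. For each $k$, every $\omega\in\Omega$ splits uniquely into words $S^k(a)$ and $S^k(b)$, which we call $k$-\emph{tiles}. Their types form a sequence $\omega^{(k)}\in\Omega$, indexed so that tile $0$ contains the origin.

Fix two \emph{distinct} angles $\theta_a,\theta_b\in(-\frac\pi2,\frac\pi2)$. The walk $U=U_\omega$ acts on $\ell^2(\Z)\otimes\C^2$ by
$$
\begin{pmatrix}(U\psi)_\uparrow(n+1)\\ (U\psi)_\downarrow(n-1)\end{pmatrix}
=\begin{pmatrix}\cos\theta_{\omega_n}&-\sin\theta_{\omega_n}\\ \sin\theta_{\omega_n}&\cos\theta_{\omega_n}\end{pmatrix}
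\begin{pmatrix}\psi_\uparrow(n)\\ \psi_\downarrow(n)\end{pmatrix}.
$$
Let $X$ be the position operator. For a unit vector $\psi$, let $X_t$ be a random variable with the distribution of $X$ in the state $U^t\psi$.

We write the spectral parameter as $z=e^{iE}$ and identify objects on the circle with their periodic lifts to $\R$. Let $\Sigma$ be the spectrum, which does not depend on $\omega$. Let $\mu_\psi$ be the spectral measure of $\psi$ and $\nu$ the density of states measure. With $D(E,\delta)=(E-\delta,E+\delta)$, put
$$
\ell_t(E)=\frac1{\nu(D(E,1/t))}.
$$

\subsection{The Main Result}

\begin{theorem}\label{t.main}
For every $\omega\in\Omega$ and every unit vector $\psi$,
\begin{equation}\label{e.main}
\lim_{t\to\infty}\,\sup_{R>0}\big\|U^{-t}\,1_{\{|X|\le R\}}\,U^t\psi-1_{\{\ell_t\le R\}}(U)\,\psi\big\|=0 .
\end{equation}
In particular,
$$
\lim_{t\to\infty}\,\sup_{R>0}\big|\Prob(|X_t|\le R)-\mu_\psi\{E:\ell_t(E)\le R\}\big|=0 .
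$$
Moreover, $\sup_{R>0}\Prob(R\le|X_t|\le LR)\to0$ for every $L>1$.
\end{theorem}

By the last statement, no normalization $X_t/a_t$ has a weak limit other than zero. The correct scale is logarithmic; see Theorem~\ref{t.weak}. The proof gives no rate of convergence, and we do not determine the distribution of the sign of $X_t$.

\subsection{Canonical Systems and the Trace Map Formalism}

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A \emph{block} is an entire function $M(\zeta)=M(0)Z(1,\zeta)$, where $M(0)\in\SL$ and
$$
\partial_xZ=\zeta JH(x)Z,\qquad Z(0,\zeta)=1 .
$$
Here $H\ge0$ is real and integrable, and $\int_0^1H$ is positive definite. The matrix $Q_M(\zeta)=\int_0^1Z^*HZ\,dx$ is then positive definite for all $\zeta$, because $HZv=0$ forces $Zv$ to be constant. With $\fj(v)=iv^*Jv$, differentiation gives
\begin{equation}\label{e.flux}
\fj(M(\zeta)v)-\fj(v)=2\im\zeta\;v^*Q_M(\zeta)v .
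\end{equation}
Blocks are preserved by products, by conjugation with $g\in\SL$, and by increasing affine changes of the variable. At real points $E$,
$$
M'=MJQ_M,\qquad Q_{\tilde MM}=Q_{M}+M^TQ_{\tilde M}M,\qquad Q_{g^{-1}Mg}=g^TQ_Mg,
$$
and Gronwall's inequality yields
\begin{equation}\label{e.gron}
\big\|\big(M(E)^{-1}M(E+\zeta)\big)^{\pm1}\big\|\le\exp\big(|\zeta|\Tr Q_M(E)\big).
\end{equation}
We use the topology of locally uniform convergence. The blocks with $\|M(0)\|\le C$ and $C^{-1}\le Q_M(0)\le C$ form a compact set: reparametrize so that $\Tr H$ is constant and take weak limits of $H$.

A \emph{system} is a pair of blocks $\cS=(A,B)$. Given $\omega\in\{a,b\}^\Z$, let $T_0=1$, and let $T_{n+1}$ be $AT_n$ or $BT_n$ according as $\omega_n$ is $a$ or $b$.

Let $\im\zeta>0$. By \eqref{e.flux} and compactness, there is a line $L_+\subset\C^2$ on which $\fj(T_nv)\le0$ for all $n\ge0$. Such solutions are square-summable at $+\infty$. Since $\det T_n=1$, the line is unique. Likewise there is a unique line $L_-$ on which $\fj(T_nv)\ge0$ for all $n\le0$, and $L_-\ne L_+$. By uniqueness, these lines are continuous in $(\cS,\omega,\zeta)$. They are holomorphic in $\zeta$, being locally uniform limits of the preimages under $T_{\pm n}$ of a fixed real line.

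Define the matrix $G(\zeta)$ by requiring $v_\pm:=(G\pm J)v\in L_\pm$ for all $v$. Then
\begin{equation}\label{e.weyl}
4v^*(\im G)v=\fj(v_-)-\fj(v_+)\ge c\im\zeta\,\Big(\sum_{n\ge0}|T_nv_+|^2+\sum_{n<0}|T_nv_-|^2\Big),
\end{equation}
where $c>0$ is uniform for bounded $\zeta$. So $G$ is a Herglotz function. Let $N^\cS_\omega$ be the vague limit of $\frac1{2\pi}\im G(E+i\eps)\,dE$ as $\eps\downarrow0$. This matrix measure depends continuously on $(\cS,\omega)$.

To apply this to the walk, group the amplitudes into cells $(\psi_\uparrow(n),\psi_\downarrow(n-1))$. The equation $U\psi=z\psi$ says that cell $n+1$ is obtained from cell $n$ by the matrix
$$
\sec\theta\begin{pmatrix}z^{-1}&-\sin\theta\\-\sin\theta&z\end{pmatrix},\qquad\theta=\theta_{\omega_n}.
$$
We use the basis $\frac1{\sqrt2}(1,1)$, $\frac1{\sqrt2}(-i,i)$ in each cell. In this basis $\sigma=\diag(1,-1)$ becomes $iJ$, and the matrix above becomes $e^{EJ/2}\Delta_\theta e^{EJ/2}$ with $\Delta_\theta\in\SL$ diagonal. So the walk defines a system $\cU$.

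The measure $N_\omega=N^\cU_\omega$ is the compression of the spectral resolution of $U$ to cell $0$. Indeed, place $v$ in cell $0$ and let $\varphi=U(U-z)^{-1}v$ with $|z|<1$. Then $U(\varphi-v)=z\varphi$. Hence $2\varphi(0)-v\mp\sigma v$ is the initial value of a solution that decays at $\pm\infty$. This shows that $G$ is the compression of $i(U+z)(U-z)^{-1}$. For finitely supported $\psi$ we have the usual expansion
\begin{equation}\label{e.exp}
(f(U)\psi)(n)=\int_0^{2\pi}f\,T_n\,dN_\omega\,\hat\psi,\qquad\hat\psi=\sum_nT_n^T\psi(n).
\end{equation}
Thus $\mu=\mu_\omega=\Tr N_\omega$ is a maximal spectral measure, $\mu_\psi\le C_\psi\mu$ for such $\psi$, and $\nu=\frac12\int\mu_\omega\,d\mathbb P$.

For any system put $M_{-1}=B$, $M_0=A$, $M_{k+1}=M_{k-1}M_k$, and $x_k=\frac12\Tr M_k$. The triples $\bx_k=(x_{k+1},x_k,x_{k-1})$ form an orbit of the trace map $\cT(x,y,z)=(2xy-z,x,y)$. It preserves the Fricke--Vogt invariant $I=x^2+y^2+z^2-2xyz-1$. For $I>0$, let $\Lambda_I$ be the set of points with invariant $I$ and bounded two-sided orbit. For the walk,
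$$
x_{-1}=\frac{\cos E}{\cos\theta_b},\qquad x_0=\frac{\cos E}{\cos\theta_a},\qquad x_1=\frac{\cos2E+\sin\theta_a\sin\theta_b}{\cos\theta_a\cos\theta_b},
$$
and therefore
\begin{equation}\label{e.inv}
I(E)=\Big(\frac{\sin\theta_a-\sin\theta_b}{\cos\theta_a\cos\theta_b}\Big)^2\sin^2E .
\end{equation}

The next lemma is well known \cite{Su,Ro}.

\begin{lemma}\label{l.trace}
If $|x_k|,|x_{k+1}|>1$ and $|x_kx_{k+1}|>|x_{k-1}|$ for some $k\ge0$, then the same holds for all larger $k$, and $|x_k|\to\infty$. Otherwise $|x_k|\le\max(|x_{-1}|,1+\sqrt{|I|})$ for all $k\ge1$. On $\Lambda_I$, no two consecutive $|x_k|$ exceed $1$, and $|x_k|\le1+\sqrt I$.
\end{lemma}

\begin{proof}
The stated condition gives $|x_{k+2}|>|x_{k+1}x_k|$, which proves the first claim. Suppose it never holds. If $|x_k|,|x_{k+1}|>1$, then $|x_{j-1}|\ge|x_jx_{j+1}|$ for all $j\le k$, by downward induction. So both terms are bounded by $|x_{-1}|$, and the point does not lie in $\Lambda_I$. If instead $|x_{k\pm1}|\le1$, then
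\begin{equation}\label{e.root}
x_k=x_{k-1}x_{k+1}\pm\sqrt{I+(1-x_{k-1}^2)(1-x_{k+1}^2)}
\end{equation}
has modulus at most $1+\sqrt{|I|}$.
\end{proof}

Let $\Sigma(\cS)$ be the set of real $E$ at which $(x_k)$ is bounded. We call $E$, or the pair $(\cS,E)$, \emph{regular} if $E\in\Sigma(\cS)$ and $I(E)>0$.

For $A,B\in\SL$, the matrix $AB-BA$ is traceless and has determinant $-4I$. If $I>0$, diagonalizing it conjugates $(A,B)$ to a unique \emph{normal pair}
\begin{equation}\label{e.normal}
\begin{pmatrix}x_0&a_1\\a_2&x_0\end{pmatrix},\ \begin{pmatrix}x_{-1}&b_1\\b_2&x_{-1}\end{pmatrix},\qquad a_1b_2-a_2b_1>0,\quad a_1^2+b_1^2=1 .
\end{equation}
The conjugating matrix in $\SL$ is unique up to sign and locally analytic. The traces determine the products $a_1a_2$, $a_1b_2$, $b_1a_2$, $b_1b_2$, so the normal pairs form a double cover of $\{I>0\}\subset\R^3$. We pull the Euclidean metric back to this cover, and let $\tilde\Lambda_I$ be the preimage of $\Lambda_I$. The trace map lifts: if $q=(A,B)$ is normal, $\cT q=h(q)^{-1}(BA,A)h(q)$ is the normal form of $(BA,A)$.

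\subsection{Transfer Matrix Estimates}

Put $Q_k=Q_{M_k}$ and
$$
\tau_k(E)=\sqrt{\det Q_k(E)} .
$$
This will turn out to be the time needed to cross a $k$-tile at quasi-energy $E$. For regular $E$, let $q_k(E)=g_k^{-1}(M_k(E),M_{k-1}(E))g_k$ be the normal form. Define the renormalized system
$$
(\cR_{k,E}\cS)(\zeta)=g_k^{-1}\,(M_k,M_{k-1})\big(E+\zeta/\tau_k(E)\big)\,g_k .
$$
With $E'=E+\zeta/\tau_k(E)$, we have
\begin{equation}\label{e.semi}
\cR_{n,\zeta}\cR_{k,E}=\cR_{k+n,E'},\qquad\tau_{k+n}(E')=\tau_k(E)\,\tau_n^{\cR_{k,E}\cS}(\zeta).
\end{equation}

In this subsection and the next, $(\cS,E)$ ranges over a compact set of regular pairs. Constants depend on this set, but not on $k\ge0$ or $\omega\in\Omega$. By Lemma~\ref{l.trace}, the $q_k(E)$ stay in a compact set. The \emph{weight} of a $k$-tile that begins at $n$ is $T_n^TQ_kT_n$ or $T_n^TQ_{k-1}T_n$, according to its type. It is the sum of the weights of its subtiles. Hence it is comparable to the sum of $T_m^TT_m$ over its sites $m$.

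\begin{prop}\label{p.ren}
{\rm(a)} We have $g_k^TQ_kg_k\asymp g_k^TQ_{k-1}g_k\asymp\tau_k\cdot1$. The sequence $\tau_k$ increases, and $c\phi^n\le\tau_{k+n}/\tau_k\le C^n$. The pairs $(\cR_{k,E}\cS,0)$ lie in a compact set of regular pairs.

{\rm(b)} Adjacent $k$-tiles have comparable weights. No nonzero solution $T_n(E)v$ is square-summable on a half-line.

{\rm(c)} There is a continuous family of systems $\cS_q$, $q\in\bigcup_{I>0}\tilde\Lambda_I$, such that $\cR_{k,E}\cS\to\cS_q$ along every sequence of triples $(\cS,E,k)$ with $k\to\infty$ and $q_k(E)\to q$.
\end{prop}

\begin{proof}
(a) Write $q_k=(A,B)$ and $h=h(q_k)$. The pair $g_k^T(Q_k,Q_{k-1})g_k$ evolves by the linear map
$$
(Q_a,Q_b)\mapsto h^T(Q_a+A^TQ_bA,\;Q_a)\,h .
$$
We claim that five consecutive steps send every nonzero pair of nonnegative forms to a pair of positive definite forms. Both $S^5(a)$ and $S^5(b)$ begin with $abaababa$. A null vector would give a solution that lies in $\ker Q_a$ at each $a$ of this word and in $\ker Q_b$ at each $b$. If $Q_a\ne0$, the line $\ker Q_a$ is then invariant under $A$ and $BA$. If $Q_b\ne0$, the line $\ker Q_b$ is invariant under $AB$ and $A^2B$. Either way $A$ and $B$ share an eigenvector, which contradicts $I>0$.

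By compactness, the five-step maps send the cone of nonnegative pairs into a projectively compact part of its interior. This gives the first assertion, the bound $\tau_{k+1}\le C\tau_k$, and the last assertion. Minkowski's determinant inequality gives $\tau_{k+1}\ge\tau_k+\tau_{k-1}$.

(b) The first statement follows from (a) and the boundedness of $q_k$. A $(k+2)$-tile consists of two or three $k$-tiles, so its weight is at least $1+c$ times that of each of them. Thus the weight of the $k$-tile at the origin tends to infinity as a form. So do the weights of its two neighbors, which lie on the two half-lines.

(c) By Birkhoff's theorem \cite{Bi}, the five-step maps contract Hilbert's projective metric uniformly. For fixed $m$ we have $q_{k-m}\to\cT^{-m}q$. Hence the normalized pair of forms at level $k-m$ converges to a limit that depends only on $q$ and $m$.

The function $H$ of either block of $\cR_{k,E}\cS$ consists of one piece for each $(k-m)$-tile. By what we just showed, the integrals $H_i$ over these pieces converge. Also $\sum H_i\le C$, and $H_i\le C(1+c)^{-m/2}$ by the proof of (b). The ordered product $\prod(1+\zeta JH_i)$ approximates $Z(1,\zeta)$ locally uniformly with error $O(\sum\|H_i\|^2)$, which is exponentially small in $m$. So $\cR_{k,E}\cS$ converges, and the limit depends only on $q$.

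Every $q$ occurs as a limit: take $E=0$ and $\cS=(Ae^{\zeta J},Be^{\zeta J})$ with $(A,B)=\cT^{-k}q$. Continuity in $q$ follows by a diagonal argument.
\end{proof}

By (a) and \eqref{e.semi}, for each $L$,
\begin{equation}\label{e.dist}
\tau_k(E')\asymp_L\tau_k(E)\qquad\text{if }|E'-E|\le L/\tau_k(E).
\end{equation}

The invariant of $\cS_q$ is constant, since $\tau_k\to\infty$. For real $E$, let $\gamma_q(E)$ be the normal form of $\cS_q(E)$.

\begin{lemma}\label{l.unst}
The map $\gamma_q$ is an injective immersion of $\R$ onto the unstable manifold of $q$. For $E\in\Sigma(\cS_q)$ we have $q_k(E)=\cT^k\gamma_q(E)$ and $\cR_{k,E}\cS_q=\cS_{q_k(E)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.trace}, $|x_0|\le1$ or $|x_{-1}|\le1$ at $q$. In the first case, $a_1a_2\le0$ and $(a_1,a_2)\ne0$ in \eqref{e.normal}. Then $2x_0'=\Tr(AJQ_A)=a_1(Q_A)_{11}-a_2(Q_A)_{22}\ne0$. The second case is the same. Hence $\gamma_q'(0)\ne0$.

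Passing to the limit in \eqref{e.semi} gives $\cR_{n,0}\cS_{\cT^{-n}q}=\cS_q$. Therefore $\cT^{-n}\gamma_q(E)=\gamma_{\cT^{-n}q}(\eps_nE)$ with $0<\eps_n\le C\phi^{-n}$. This proves the first statement. Finally, $\cR_{k,E}\cS_q=\cR_{k+n,\eps_nE}\cS_{\cT^{-n}q}$ for all $n$, and Proposition~\ref{p.ren}(c) applies.
\end{proof}

\subsection{Spectral Measure Estimates}

Let $P_k(\zeta)$ be the transfer matrix from the left end of the $k$-tile containing the origin to the origin. Put $W_k=P_k(E)g_k$. Up to sign,
\begin{equation}\label{e.W}
W_{k+1}=W_k\,A(q_k)^{e_k}\,h(q_k),
\end{equation}
where $A(q)$ is the first matrix of $q$, $e_k=1$ if $\omega^{(k)}_0=b$, and $e_k=0$ otherwise.

Write $P_k(E+\zeta/\tau_k)g_k=W_kY(\zeta)$. Then $Y(0)=1$ and $\|Y(\zeta)^{\pm1}\|\le e^{C|\zeta|}$ by \eqref{e.gron}. The matrix $W_kY$ carries the lines $L_\pm$ of $(\cR_{k,E}\cS,\omega^{(k)})$ to those of $(\cS,\omega)$. Since $VJV^T=J$ whenever $\det V=1$, we obtain
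\begin{equation}\label{e.cov}
N^\cS_\omega(E+d\zeta/\tau_k)=\tau_k^{-1}\,W_kY(\zeta)\,N^{\cR_{k,E}\cS}_{\omega^{(k)}}(d\zeta)\,Y(\zeta)^TW_k^T .
\end{equation}
Proposition~\ref{p.ren}(a),(b) and \eqref{e.gron} also give
\begin{equation}\label{e.sum}
\sum_{|n|\le5F_k}\|T_n(E)W_k\|^2\le C\tau_k,\qquad T_n(E+\zeta/\tau_k)W_k=T_n(E)W_kY_n(\zeta),
\end{equation}
with $\|Y_n(\zeta)\|\le e^{C|\zeta|}$ for $|n|\le5F_k$.

\begin{prop}\label{p.meas}
Let $\omega\in\Omega$ and $N=N^\cS_\omega$.

{\rm(a)} $N$ is supported by $\Sigma(\cS)$ and has no atom at a regular point.

{\rm(b)} If $E$ is regular and $u$ is a Lipschitz $\C^2$-valued function with $u(E)\ne0$, then $\int_{D(E,\delta)}u^*dN\,u>0$ for all $\delta>0$.

{\rm(c)} For each $\delta>0$, $N(D(E,\delta/\tau_k))\asymp_\delta\tau_k^{-1}W_kW_k^T$.
\end{prop}

\begin{proof}
(a) By Lemma~\ref{l.trace}, a real point outside $\Sigma(\cS)$ has a neighborhood $V$ on which $|x_k|>1$ for all large $k$. For a periodic sequence with period word $S^k(a)$, the lines $L_\pm$ are eigenlines of the monodromy. They extend to $V$ as distinct real lines, so the corresponding measure vanishes on $V$ by \eqref{e.weyl}. Since $\omega$ is a limit of shifts of such sequences, $N(V)=0$.

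Suppose $N(\{E\})v\ne0$. Multiply \eqref{e.weyl} at $E+i\eps$ by $\eps$ and let $\eps\downarrow0$. The solution with initial value $N(\{E\})v$ is then square-summable, contrary to Proposition~\ref{p.ren}(b).

(b) Suppose the integral vanishes, and let $v=u(E)$. The Lipschitz bound shows that $|E'-E|^{-2}$ is locally integrable with respect to $v^*dN(E')v$. So $v^*\im G(E+i\eps)v=O(\eps)$. By \eqref{e.weyl}, $v_+$ and $v_-$ have limit points that generate solutions square-summable on a half-line. As $v_+-v_-=2Jv\ne0$, this again contradicts Proposition~\ref{p.ren}(b).

(c) By \eqref{e.cov} we need $\int_{-\delta}^\delta Y\,dN\,Y^T\asymp1$ for the renormalized systems. These systems, the sequences $\omega^{(k)}$, and the functions $Y$ range over relatively compact sets. So the claim follows from (b), applied to the limit points.
\end{proof}

For the walk, $I$ vanishes only at $E=0,\pi$. There the transfer matrices are diagonal. Since letter counts in $\omega$ have bounded discrepancy, each nonzero component of a solution has modulus $e^{\kappa n+O(1)}$ for some real $\kappa$. So these points are not eigenvalues either, and $\mu$ has no atoms.

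Apply (c) to the shifts of $\omega$ and sum over the sites of one $k$-tile. By Proposition~\ref{p.ren}(a), these sites give $D(E,1/\tau_k)$ a total mass $\asymp1$. Averaging over space and over $\omega$, we get $\nu(D(E,1/\tau_k))\asymp\phi^{-k}$. Hence, uniformly on compact subsets of $\Sigma\cap\{I>0\}$,
\begin{equation}\label{e.ell}
\ell_t(E)\asymp\phi^k\qquad\text{if }\tau_k(E)\le t<\tau_{k+1}(E).
\end{equation}

\subsection{A Renewal Estimate}

Let $r$ be the logarithm of the expansion rate of $\cT$ along the unstable direction. The set $\Lambda_I$ contains the periodic sequences $(x_k)$ with period words
$$
(x,y),\qquad(-\tfrac12,u,-\tfrac12,\tfrac12-u),\qquad(0,0,s,0,0,-s).
$$
Here $2xy=x+y=\frac14(3+\sqrt{25+16I})$, $u^2-\frac u2-\frac12=I$, and $s^2=1+I$; compare \cite{DGY}. Multiplying the Jacobians shows that the averages $\lambda_2,\lambda_4,\lambda_6$ of $r$ over these orbits satisfy
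\begin{gather*}
2\cosh2\lambda_2=2+\sqrt{25+16I},\qquad2\cosh4\lambda_4=7+16I,\\ 2\cosh6\lambda_6=16(1+I)^2+2 .
\end{gather*}
Call $I>0$ \emph{nonresonant} if $\lambda_2-\lambda_4$ and $\lambda_6-\lambda_4$ are rationally independent. As $I\to0$, these two analytic functions tend to $\log\phi$ and $0$. As $I\to\infty$, the second is unbounded. So no rational relation holds identically, and all but countably many $I$ are nonresonant.

Fix a nonresonant $I$. By Proposition~\ref{p.hyp}, $\tilde\Lambda_I$ is a totally disconnected locally maximal hyperbolic set with dense periodic points. It is therefore coded by a finite union of irreducible subshifts of finite type, each of which projects onto $\Lambda_I$. We take the coding so fine that $h$ has a Lipschitz branch on each rectangle.

Let $K_q$ be the set of $E$ such that $\gamma_q(E)\in\tilde\Lambda_I$ has the same symbols as $q$ at all indices $\le0$. By Lemma~\ref{l.unst}, every admissible future occurs for exactly one $E\in K_q$. For a fine coding, $\Sigma(\cS_q)\cap(-c,c)\subset K_q\subset[-1,1]$. Prescribing the symbols at $1,\dots,n$ defines an $n$-\emph{cylinder} $K\subset K_q$. For any $E\in K$,
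\begin{equation}\label{e.cyl}
K=E+K_{q_n(E)}/\tau_n(E).
\end{equation}
Differentiating $\cT^n\gamma_q(E+\zeta/\tau_n)=\gamma_{q_n}(\zeta)$ gives
\begin{equation}\label{e.birk}
\log\tau_n(E)=\sum_{j<n}r(q_j(E))+\log|\gamma_q'(E)|-\log|\gamma'_{q_n(E)}(0)| .
\end{equation}
Let $\rho_{q,\omega}$ be the restriction of $\Tr N^{\cS_q}_\omega$ to $K_q$. By Proposition~\ref{p.meas}(c) and \eqref{e.W}, at every point of an $n$-cylinder $K$,
\begin{equation}\label{e.gibbs}
\rho_{q,\omega}(K)\asymp\|\Gamma_0\cdots\Gamma_{n-1}\|^2,\qquad\Gamma_j=e^{-r(q_j)/2}A(q_j)^{e_j}h(q_j).
\end{equation}

Condition $\rho_{q,\omega}$ on an $n$-cylinder and rescale by \eqref{e.cyl}. The result is a probability measure on $K_{q_n(E)}$, which we say is \emph{based at} $(q_n(E),\omega^{(n)})$. Let $\mathfrak M$ be the class of all measures obtained in this way, together with their bases. It is closed under further conditioning and rescaling. If $\rho\in\mathfrak M$ is based at $(q,\omega)$, then \eqref{e.cov} and \eqref{e.gibbs} give
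\begin{equation}\label{e.class}
\rho\le C\rho_{q,\omega},\qquad\rho(K)\ge c^{m}\ \text{ for every $m$-cylinder }K .
\end{equation}

Let $f\ge0$ be continuous on $\tilde\Lambda_I\times\Omega\times\R$. Suppose it vanishes when the last variable lies outside an interval of length $L\ge1$. Put $\|f\|=\sup_{q,\omega}\int f(q,\omega,s)\,ds$. For $\rho$ based at $(q,\omega)$, and also for $\rho=\rho_{q,\omega}$, define
$$
\Phi_n(\rho,s)=\int f\big(q_n(E),\omega^{(n)},s-\log\tau_n(E)\big)\,d\rho(E),\qquad\Phi=\sum_{n\ge0}\Phi_n .
$$
For given $E$, at most $CL$ indices $n$ contribute as $s$ runs through a unit interval.

\begin{lemma}\label{l.comp}
For every $\eps>0$ there are $m_0$ and $\delta>0$ with the following property. Suppose that $q,q'$ have the same symbols at all indices $\ge-m_0$, that $|s-s'|\le\delta$, and that $\rho'\in\mathfrak M$ is based at $(q',\omega)$. Then
$$
\Phi(\rho',s')\le C\,\Phi(\rho_{q,\omega},s)+\eps,
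$$
and the same holds for each $\Phi_n$. The constant $C$ does not depend on $f$ or $\eps$.
\end{lemma}

\begin{proof}
By \eqref{e.class} we may replace $\rho'$ by $\rho_{q',\omega}$. Match $E\in K_q$ with the point $E'\in K_{q'}$ that has the same future. The distance from $q_j$ to $q_j'$ is exponentially small in $m_0+j$. Since $r$ is H\"older continuous, $\|\Gamma_j'-\Gamma_j\|\le C\vartheta^{m_0+j}$ for some $\vartheta<1$. By \eqref{e.birk}, $\log\tau_n(E)-\log\tau_n'(E')\to0$ uniformly as $m_0\to\infty$. So the two integrands, which are bounded, are uniformly close if $m_0$ is large and $\delta$ is small.

It remains to compare the measures. Choose a point in each $n$-cylinder and write
$$
\Gamma_0'\cdots\Gamma_{n-1}'-\Gamma_0\cdots\Gamma_{n-1}=\sum_{j<n}\Gamma_0'\cdots\Gamma_{j-1}'(\Gamma_j'-\Gamma_j)\Gamma_{j+1}\cdots\Gamma_{n-1}.
$$
Sum the squared norm of the $j$-th term first over the $n$-cylinders in a given $(j+1)$-cylinder, and then over the $(j+1)$-cylinders. Two applications of \eqref{e.gibbs} bound the result by $C\vartheta^{2(m_0+j)}$. By the triangle inequality in $\ell^2$, matched cylinders satisfy
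$$
\rho_{q',\omega}(K')\le C\rho_{q,\omega}(K)+\eta_K,\qquad\sum_K\eta_K\le C\vartheta^{2m_0},
$$
uniformly in $n$. The integrands are continuous, so letting $n\to\infty$ finishes the proof.
\end{proof}

\begin{prop}\label{p.renew}
With $C$ independent of $f$,
$$
\limsup_{s\to\infty}\,\sup_{\rho\in\mathfrak M}\Phi(\rho,s)\le CL\|f\|,\qquad\lim_{n\to\infty}\,\sup_{\rho\in\mathfrak M,\,s\in\R}\Phi_n(\rho,s)=0 .
$$
Both statements remain true if $\rho$ ranges over the restrictions of the measures $\Tr N^{\cS_q}_\omega$ to $[-2,2]$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and $L_0\ge1$, and take $m_0,\delta$ from Lemma~\ref{l.comp}. We first find $m$ such that every $K_q$ contains points $E_1,\dots,E_l$ with two properties. Their symbols agree at all indices $\ge m-m_0$, and the numbers $\log\tau_m(E_i)$ are $\delta$-dense in an interval of length $L_0$.

Let $\mathsf p_2,\mathsf p_4,\mathsf p_6$ be words of length $24$ that code lifts of our three periodic orbits to the component of $q$. Consider the futures $\mathsf w_0\,\mathsf p_2^{\,i}\,\mathsf w_1\,\mathsf p_6^{\,j}\,\mathsf w_2\,\mathsf p_4^\infty$, where $\mathsf w_0,\mathsf w_1,\mathsf w_2$ are fixed connecting words and $i_0\le i,j\le i_1$. They agree from some index on. By \eqref{e.birk} and H\"older continuity,
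$$
\log\tau_m=\mathrm{const}+24i(\lambda_2-\lambda_4)+24j(\lambda_6-\lambda_4)+o(1),
$$
uniformly as $i_0\to\infty$ and $m-48i_1\to\infty$. Nonresonance gives the density once $i_1-i_0$ is large.

Let $\Phi^*<\infty$ be the upper limit in the first statement. For large $s$ the terms with $n<m$ vanish, so \eqref{e.semi} gives
\begin{equation}\label{e.harm}
\Phi(\rho,s)=\sum_K\rho(K)\,\Phi\big(\rho_K,s-\log\tau_m(E_K)\big).
\end{equation}
Here $K$ runs over the $m$-cylinders, $E_K\in K$ is arbitrary, and $\rho_K\in\mathfrak M$ is the conditioned measure rescaled at $E_K$. Take a sequence with $s\to\infty$ and $\Phi(\rho,s)\to\Phi^*$. Each value of $\Phi$ on the right is at most $\Phi^*+o(1)$, and each weight is at least $c^m$. So eventually \emph{every} value exceeds $\Phi^*-\eps$.

Use this with $E_K=E_1,\dots,E_l$, and put $\bar q=q_m(E_1)$. Lemma~\ref{l.comp} shows that
$$
\Phi^*-2\eps\le C\,\Phi(\rho_{\bar q,\omega^{(m)}},s')
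$$
for all $s'$ in an interval of length $L_0$. Integrating over a unit subinterval gives $\Phi^*-2\eps\le CL\|f\|$.

For the second statement, let $\Phi^*$ be the corresponding upper limit. Now \eqref{e.harm} holds with $\Phi_n$ on the left and $\Phi_{n-m}$ on the right. The same argument gives $\Phi^*-2\eps\le C\Phi_{n-m}(\rho_{\bar q,\omega^{(m)}},s')$ on an interval of length $L_0$. Integrating over the whole interval gives $L_0(\Phi^*-2\eps)\le C\|f\|$. Hence $\Phi^*=0$.

Finally, $\Sigma(\cS_q)\cap[-2,2]$ is covered by boundedly many sets $E+K_{q_0(E)}/\tau_0(E)$. On each of them we apply \eqref{e.cov} with $k=0$.
\end{proof}

We now transfer these estimates to the walk. Put
$$
\cF(\cS,\omega,\xi)=\sup_u\Big\|\int e^{i\xi\zeta}u(\zeta)\,dN^\cS_\omega(\zeta)\Big\|,
$$
where $u$ runs over the scalar $1$-Lipschitz functions supported in $[-1,1]$. These form a compact set, so $\cF$ is continuous.

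\begin{prop}\label{p.decay}
Let $\Sigma_0\subset\Sigma$ be compact, with $I(E)$ positive and nonresonant for all $E\in\Sigma_0$.

{\rm(a)} $\cF(\cR_{j,E}\cU,\omega,\xi)\to0$ as $\min(j,\xi)\to\infty$, uniformly in $E\in\Sigma_0$ and $\omega\in\Omega$.

{\rm(b)} For each $L$, $\sup_s\mu\{E\in\Sigma_0:|\log\tau_j(E)-s|\le L\}\to0$ as $j\to\infty$.
\end{prop}

\begin{proof}
(a) Let $\cS$ range over a compact set of systems with $I>0$ on $[-2,2]$, and write $N=N^\cS_\omega$. Let $\Xi\ge1$, and let $\delta=\Xi/\xi$ be small. Denote by $n=n(E)$ the last index with $\tau_n(E)\le1/\delta$, so that $\xi/\tau_n\in[\Xi,C\Xi]$. We claim that
\begin{equation}\label{e.loc}
\cF(\cS,\omega,\xi)\le C\int_{-2}^2\cF\big(\cR_{n,E}\cS,\omega^{(n)},\xi/\tau_n(E)\big)\,d\Tr N(E).
\end{equation}
Cover $\Sigma(\cS)\cap[-1,1]$ by intervals $V_i$ of length $\delta$, centered in this set and with bounded overlap. We choose them to carry a partition of unity $\chi_i$ with Lipschitz constants $C/\delta$. For any $E\in V_i\cap\Sigma(\cS)$, \eqref{e.cov} bounds $\|\int e^{i\xi\zeta}u\chi_i\,dN\|$ by $C\tau_n^{-1}\|W_n\|^2$ times the integrand at $E$. By Proposition~\ref{p.meas}(c), $\tau_n^{-1}\|W_n\|^2\asymp\Tr N(V_i)$. Averaging over $E\in V_i$ and summing over $i$ proves \eqref{e.loc}.

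Apply \eqref{e.loc} first to $\cS_q$, where $q\in\tilde\Lambda_I$ and $I$ is nonresonant. The right side is at most $C\Phi$ at $s=\log\xi$, for
$$
f(q,\omega,s)=\chi(s-\log\Xi)\,\cF(\cS_q,\omega,e^s)
$$
with a fixed cutoff $\chi$. The measures $N^{\cS_q}_\omega$ form a compact family without atoms. So Wiener's theorem holds for them uniformly, also in $u$, and $\|f\|\to0$ as $\Xi\to\infty$. Proposition~\ref{p.renew} now gives
\begin{equation}\label{e.raj}
\lim_{\xi\to\infty}\ \sup_{q\in\tilde\Lambda_I,\,\omega\in\Omega}\cF(\cS_q,\omega,\xi)=0 .
\end{equation}

Next take any sequence with $j,\xi\to\infty$ and $E\to E_*\in\Sigma_0$. Apply \eqref{e.loc} to $\cR_{j,E}\cU$ with $\Xi$ fixed. By Proposition~\ref{p.ren}(c), all limit points of the systems in the integrand have the form $\cS_q$ with $q\in\tilde\Lambda_{I(E_*)}$. The frequencies stay in $[\Xi,C\Xi]$. So (a) follows from \eqref{e.raj} by letting $\Xi\to\infty$.

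(b) Fix $\eps>0$, $E_*\in\Sigma_0$, and a cutoff $f=f(s)\ge1_{[-L,L]}$. By Proposition~\ref{p.renew} there is $n$ such that $\Phi_n<\eps$ for the invariant $I(E_*)$ and the measures restricted to $[-2,2]$. Let $E\in\Sigma_0$ be close to $E_*$, let $j$ be large, and put $V=D(E,1/\tau_{j-n}(E))$. By \eqref{e.semi}, \eqref{e.cov}, and Propositions~\ref{p.ren}(c) and~\ref{p.meas}(c),
$$
\mu\{E'\in V:|\log\tau_j(E')-s|\le L\}\le C\eps\,\mu(V)\qquad\text{for all }s .
$$
Here $C$ depends only on $\Sigma_0$. By compactness, for large $j$ every point of $\Sigma_0$ is the center of such an interval. Sum over a subcover of multiplicity at most two.
\end{proof}

\subsection{Localized Polynomials}

Let $\Sigma_0\subset\Sigma\cap\{I>0\}$ be compact, and let $j$ be large. By Proposition~\ref{p.ren}(c) and Lemma~\ref{l.unst}, there is $\zeta_0\in(0,1)$ such that
\begin{equation}\label{e.sep}
|\bx_j(E')-\bx_j(E)|\asymp\tau_j(E)\,|E'-E|\qquad\text{if }E\in\Sigma_0,\ |E'-E|\le\zeta_0/\tau_j(E).
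\end{equation}
By Vitali's lemma on the circle, we can choose $E_i\in\Sigma_0$ and $\delta_i=\zeta_0/\tau_j(E_i)$ so that the intervals $D(E_i,\delta_i/6)$ are disjoint and the intervals $D(E_i,\delta_i/2)$ cover $\Sigma_0$. Put
$$
b_i(E)=\delta_i^2\,\frac{|\bx_j(E)-\bx_j(E_i)|^2}{|e^{iE}-e^{iE_i}|^2}.
$$
This is a nonnegative trigonometric polynomial of degree at most $2F_{j+1}$. On $D(E_i,\delta_i)$ it is $\asymp1$ and has Lipschitz constant $C/\delta_i$. On all of $\Sigma$, Lemma~\ref{l.trace} gives $b_i(E)\le C(1+|E-E_i|/\delta_i)^{-2}$, with distance measured on the circle.

Let $E\in\Sigma_0$ and $0\le l<j$. Consider the $i$ with $1/\tau_{l+1}(E)<|E_i-E|\le1/\tau_l(E)$. By \eqref{e.dist}, they satisfy $\delta_i\le C\phi^{l-j}/\tau_l(E)$, and by disjointness $\sum\delta_i\le C/\tau_l(E)$. So their majorants add up to at most $C\phi^{l-j}$ at $E$. The points beyond distance $1/\tau_0(E)$ contribute $C\phi^{-j}$, and boundedly many lie within $1/\tau_j(E)$. Hence, for $0\le m\le j$,
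\begin{equation}\label{e.tail}
\sum_{|E_i-E|>1/\tau_{j-m}(E)}b_i(E)\le C\phi^{-m}\ \text{ on }\Sigma_0,\qquad b:=\sum_ib_i\le C_0\ \text{ on }\Sigma .
\end{equation}
For the second bound off $\Sigma_0$, compare the majorants with their values at the nearest point of $\Sigma_0$.

\begin{lemma}\label{l.jack}
Let $f:\Sigma_0\to\C$ with $|f|\le1$, and let $1\le m\le j$. There is a trigonometric polynomial $P$ of degree at most $CmF_j$, with $|P|\le1$ on $\Sigma$, such that for $E\in\Sigma_0$,
$$
|P(E)-f(E)|\le C\phi^{-m}+\sup\big\{|f(E')-f(E)|:E'\in\Sigma_0,\ |E'-E|\le1/\tau_{j-m}(E)\big\}.
$$
\end{lemma}

\begin{proof}
Take $P=b^{-1}\big(1-(1-b/C_0)^n\big)\sum_if(E_i)b_i$. Since $b\ge c$ on $\Sigma_0$, some $n\le Cm$ makes $(1-b/C_0)^n\le\phi^{-m}$ there. Now use \eqref{e.tail}.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{t.main}}

By density we may assume that $\psi$ is finitely supported. Let $\Pi_j$ project onto the cells $|n|\le F_j$. We first show that
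\begin{equation}\label{e.goal}
\lim_{j\to\infty}\,\sup_{t\ge1}\big\|\Pi_jU^t\psi-U^t1_{\{\tau_j>t\}}(U)\psi\big\|=0 .
\end{equation}
By \eqref{e.inv}, $I(E)$ is zero or resonant for only countably many $E$, and $\mu$ has no atoms. Given $\eps>0$, we can therefore choose $\Sigma_0$ as in Proposition~\ref{p.decay} with $\mu_\psi(\Sigma\setminus\Sigma_0)<\eps^2$. For each $L$, the set
$$
\Sigma_L=\{E\in\Sigma_0:|\log(\tau_j(E)/t)|\le L\}
$$
has $\mu_\psi$-measure tending to zero as $j\to\infty$, uniformly in $t$.

\emph{The slow part stays inside.} Apply Lemma~\ref{l.jack}, with $j-m$ in place of $j$, to $f=e^{itE}1_{\{\tau_j>t\}}$. Fix $m$ so large that $C\phi^{-m}<\eps$ and the degree is at most $F_j/2$. Then $(1-\Pi_j)P(U)\psi=0$ for large $j$. If $L$ is large, \eqref{e.dist} shows that the supremum in the lemma is at most $C_me^{-L}<\eps$ on $\Sigma_0\setminus\Sigma_L$. Hence, for large $j$ and all $t$,
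$$
\|(1-\Pi_j)U^t1_{\{\tau_j>t\}}(U)\psi\|\le\|f-P\|_{L^2(\mu_\psi)}\le5\eps .
$$

\emph{The fast part has left.} Take the $E_i$ and $b_i$ of level $j$. By \eqref{e.dist}, intersecting intervals $D(E_i,\delta_i)$ have comparable lengths. So there are functions $\chi_i\ge0$ supported in them, with Lipschitz constants $C/\delta_i$, such that $\sum\chi_i\le1$, with equality on $\Sigma_0$. Let $\chi$ be the sum of those $\chi_i$ for which $t/\tau_j(E_i)\ge\Xi$. Then $\chi=1_{\{\tau_j\le t\}}$ on $\Sigma_0\setminus\Sigma_L$, where $L=\log(C\Xi)$.

For these $i$, put $\psi_i=U^t(\chi_i/b_i)(U)\psi$. Let $\eta$ be a unit vector in the range of $\Pi_j$. Then
$$
\langle\eta,U^t\chi(U)\psi\rangle=\sum_i\langle b_i(U)\eta,\psi_i\rangle .
$$
Each $b_i(U)\eta$ is supported in $|n|\le5F_j$, and $\sum\|b_i(U)\eta\|^2\le C$ by \eqref{e.tail}. Insert \eqref{e.cov} and \eqref{e.sum}, taken at $E_i$, into \eqref{e.exp}. This gives
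$$
|\psi_i(n)|\le C\,\tau_j^{-1}\|T_n(E_i)W_j\|\,\|W_j\|\,\cF_i,\qquad\cF_i=\cF\big(\cR_{j,E_i}\cU,\omega^{(j)},t/\tau_j(E_i)\big),
$$
for $|n|\le5F_j$. By \eqref{e.sum} and Proposition~\ref{p.meas}(c),
$$
\sum_{|n|\le5F_j}|\psi_i(n)|^2\le C\cF_i^2\,\tau_j^{-1}\|W_j\|^2\le C\cF_i^2\,\mu(D(E_i,\delta_i/6)).
$$
These intervals are disjoint, so the Cauchy--Schwarz inequality yields $\|\Pi_jU^t\chi(U)\psi\|\le C\max_i\cF_i$. By Proposition~\ref{p.decay}(a), this is below $\eps$ once $\Xi$ and $j$ are large. Thus $\|\Pi_jU^t1_{\{\tau_j\le t\}}(U)\psi\|\le3\eps$ for large $j$ and all $t$. This proves \eqref{e.goal}.

Now let $t\to\infty$. For fixed $j_0$, the set $\{\tau_{j_0}>t\}$ is eventually empty, and $\Pi_j\le\Pi_{j_0}$ for $j\le j_0$. So the norm in \eqref{e.goal} tends to zero uniformly in $j$. For each fixed $m$, Proposition~\ref{p.decay}(b) gives in the same way
\begin{equation}\label{e.anti}
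\lim_{t\to\infty}\,\sup_{j\ge m}\,\mu_\psi\{\tau_{j-m}\le t<\tau_{j+m}\}=0 .
\end{equation}
Hence $\|(\Pi_{j+m}-\Pi_{j-m})U^t\psi\|\to0$ uniformly in $j$. Also $\|\Pi_jU^t\psi\|\to0$ for each fixed $j$. This proves the last statement of the theorem.

For bounded $R$, both terms in \eqref{e.main} tend to zero. For large $R$, choose $j$ with $F_j\le R<F_{j+1}$. Then $\Pi_{j-2}\le1_{\{|X|\le R\}}\le\Pi_{j+2}$. By \eqref{e.ell} there is $m$, depending only on $\Sigma_0$, such that
$$
\{\tau_{j-m}>t\}\subset\{\ell_t\le R\}\subset\{\tau_{j+m}>t\}\qquad\text{on }\Sigma_0 .
$$
Together with \eqref{e.goal} and \eqref{e.anti}, this gives \eqref{e.main}. \hfill\qedsymbol

\section{Applications to Weak Limits and Transport Exponents}\label{s.app}

\subsection{Statement of the Results}

For $I>0$, let $\lambda(I)$ be the integral of $r$ against the measure of maximal entropy on $\Lambda_I$, and put
$$
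d(I)=\frac{\log\phi}{\lambda(I)} .
$$
By \cite{DGY}, this is also the dimension of the density of states measure of the Fibonacci Hamiltonian with coupling $2\sqrt I$.

Let $\hat S$ be the substitution $a\mapsto ababa$, $b\mapsto aba$. Every word $\mathsf w$ satisfies $S^3(\mathsf w)\,aba=aba\,\hat S(\mathsf w)$. So $\omega_*=\lim\hat S^n(a).\hat S^n(a)$, with the origin just after the dot, is a reflection symmetric element of $\Omega$.

\begin{theorem}\label{t.weak}
{\rm(a)} For $\mathbb P$-almost every $\omega$ and every unit vector $\psi$,
\begin{equation}\label{e.weak}
\frac{\log(1+|X_t|)}{\log t}\longrightarrow d(I(E))\quad\text{in distribution, where $E$ has law }\mu_\psi .
\end{equation}
The limit law has no atoms.

{\rm(b)} For $\omega_*$ and its shifts, \eqref{e.weak} holds with $d$ replaced by another real analytic function $d_*$, which does not depend on the angles. As $I\to\infty$,
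$$
d_*(I)\sim\frac{3\log\phi}{\log I},\qquad\text{whereas}\qquad d(I)\sim\frac{5+\sqrt5}2\cdot\frac{\log\phi}{\log I}.
$$
In particular, $d_*\ne d$ outside a discrete subset of $(0,\infty)$.

{\rm(c)} For every $\omega$ in a dense $G_\delta$ subset of $\Omega$, there is a finitely supported $\psi$ for which the left side of \eqref{e.weak} has no limit in distribution.
\end{theorem}

For a finitely supported unit vector $\psi$ and $p>0$, let $\beta^\pm_{\omega,\psi}(p)$ be the upper and lower limits of $\log\mathbb E(1+|X_t|^p)/(p\log t)$. Define $\tilde\beta^\pm_{\omega,\psi}(p)$ in the same way from the Ces\`aro means of the moments.

\begin{coro}\label{c.exp}
Let $\beta$ stand for any of the four exponents $\beta^\pm,\tilde\beta^\pm$.

{\rm(a)} For all $\omega$, $\psi$, and $p$,
$$
\beta_{\omega,\psi}(p)\ge\max_{E\in\Sigma}\frac{\log\phi}{\log\big(3+2\sqrt{I(E)}\big)} .
$$

{\rm(b)} For $\mathbb P$-almost every $\omega$ and all $\psi$,
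$$
\inf_{p>0}\beta_{\omega,\psi}(p)=\sup\{d(I(E)):E\in\Sigma,\ I(E)>0\}.
$$

{\rm(c)} Fix $\theta_b$, let $\theta_a$ be close enough to $\pi/2$, and let $p$ be small enough. Then for each $\psi$, we have $\beta_{\omega_*,\psi}(p)<\beta_{\omega,\psi}(p)$ for almost every $\omega$. Moreover, $\tilde\beta^-_{\omega,\psi}(p)<\tilde\beta^+_{\omega,\psi}(p)$ on a dense $G_\delta$ set of $\omega$.
\end{coro}

The function whose maximum bounds $\tilde\beta^\pm$ in the main theorem of \cite{DMY} is smaller than $1/(15(23+I))$. So (a) raises that bound and removes the time average. Part (b) gives the best almost sure bound that is independent of $p$. Part (c) contrasts with the limit $p\to\infty$ for the Fibonacci Hamiltonian, where the upper and lower exponents agree and do not depend on $\omega$ \cite{DGY}.

\subsection{The Symmetric Environment}

We have $\omega_*^{(3)}=\omega_*$, and the origin is preceded by $aba$ in its $3$-tile. The relation between $S^3$ and $\hat S$ therefore has the following consequence for $\omega=\omega_*$. If $q_{3l}=(A,B)$, then $W_{3l}^{-1}W_{3l+3}$ is the matrix that brings $(ABABA,ABA)$ to normal form.

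By the Cayley--Hamilton theorem, $ABA=2x_1A-B^{-1}$ and $ABABA=2x_1ABA-A$. So the new matrices again have equal diagonal entries. Both vectors $(a_i,b_i)$ in \eqref{e.normal} are multiplied by
$$
V(x_1)=\begin{pmatrix}4x_1^2-1&2x_1\\2x_1&1\end{pmatrix},\qquad\det V=-1 .
$$
After two such steps, the normalizing matrix is $\diag(e^w,e^{-w})$, where
$$
e^{2w}=\big|V(x_4)V(x_1)(a_1,b_1)^T\big| .
$$
This $w$ is a real analytic function on $\{I>0\}\subset\R^3$, and
\begin{equation}\label{e.wbound}
|w|\le\log^+|x_1|+\log^+|x_4|+C .
\end{equation}
Let $\mathsf S_n$ denote Birkhoff sums under $\cT^6$. Proposition~\ref{p.meas}(c) gives
\begin{equation}\label{e.sym}
\Tr N^\cS_{\omega_*}\big(D(E,1/\tau_{6n})\big)\asymp\tau_{6n}^{-1}\exp\big(2|\mathsf S_nw(\bx_0(E))|\big).
\end{equation}
Put $r_6=\sum_{l<6}r\circ\cT^l$ and $\varphi_\pm=-r_6\pm2w$.

\begin{lemma}\label{l.sym}
Both potentials $\varphi_\pm$ have pressure zero for $\cT^6$ on $\Lambda_I$. Their equilibrium states give $r_6$ the same integral $6\lambda_*(I)$. The function $\lambda_*$ is real analytic, and $\lambda_*(I)\sim\frac13\log I$ as $I\to\infty$.
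\end{lemma}

\begin{proof}
Apply \eqref{e.sym} to $\cS_q$ and sum over the $6n$-cylinders of $K_q$. The total is $\asymp1$, so by \eqref{e.birk} the larger of the two pressures is zero.

The map $(A,B)\mapsto(-A,B)$ induces an isometry $\iota$ of $\R^3$ that preserves $I$ and commutes with $\cT^3$. Hence $r_6\circ\iota=r_6$. If $(A,B)$ is normal, then $(-A,B)$ is normalized by an antidiagonal matrix. Conjugation by such a matrix inverts diagonal matrices, so $w\circ\iota$ is cohomologous to $-w$. Thus $\iota$ exchanges $\varphi_+$ and $\varphi_-$ up to coboundaries. This proves the first two statements. Analyticity follows from Proposition~\ref{p.an}.

Let $I$ be large. Along an orbit in $\Lambda_I$, call the index $k$ \emph{large} if $|x_k|>1$ and \emph{small} otherwise. By Lemma~\ref{l.trace} and \eqref{e.root}, consecutive large indices differ by $2$ or $3$, and $|x_k|=\sqrt I+O(1)$ at each of them. Let $(y_k)$ be the orbit of a vector tangent to the level surface of $I$, so that
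$$
y_{k+1}=2x_{k-1}y_k+2x_ky_{k-1}-y_{k-2}.
$$
At a large index, differentiating \eqref{e.root} gives $|y_k|\le2|y_{k-1}|+2|y_{k+1}|$.

Suppose $k$ is large and $|y_{k-1}|\le|y_{k+1}|\ne0$. Then $|y_{k+2}|\asymp\sqrt I\,|y_{k+1}|$. If $k+2$ is large, the recursion and the preceding bound give $|y_{k+3}|\asymp\sqrt I\,|y_{k+1}|$. If $k+3$ is large, then $y_{k+3}=O(|y_{k+2}|)$ and $|y_{k+4}|\asymp\sqrt I\,|y_{k+2}|$. In both cases the hypothesis holds again at the next large index. So the vector gains a factor $\asymp\sqrt I$ for each small index; compare \cite{DEGT}.

Along a typical orbit of the equilibrium state of $\varphi_+$, let $\kappa$ be the density of the small indices. Let $\kappa_1$ be the density of the large indices that are $\equiv1\pmod 3$. We have shown that $\lambda_*=\kappa\log\sqrt I+O(1)$. The pressure is zero and the entropy is at most $6\log\phi$. So \eqref{e.wbound} gives $\frac12\le\kappa\le2\kappa_1+o(1)$.

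Consider a gap of length $3l$ between consecutive large indices $\equiv1\pmod3$. It contains exactly two small indices if $l=1$. It contains at least $3l/2\ge2+l/2$ of them if $l\ge2$. Since $\kappa-2\kappa_1\le o(1)$, the gaps with $l\ge2$ fill a set of density $o(1)$. Hence $\kappa\to\frac23$.
\end{proof}

We define $d_*=\log\phi/\lambda_*$.

\subsection{Large Deviations}

\begin{lemma}\label{l.ld}
Let $\Sigma_0\subset\Sigma\cap\{I>0\}$ be compact and $\eps>0$. Then
$$
\nu\{E\in\Sigma_0:|\log\tau_k(E)-k\lambda(I(E))|\ge\eps k\}\le Ce^{-ck}.
$$
The same holds with $(\mu_{\omega_*},\lambda_*)$ in place of $(\nu,\lambda)$.
\end{lemma}

\begin{proof}
The orbits $\bx_k(E)$, $E\in\Sigma_0$, have a compact closure $\mathcal O$. Since $\gamma_q'(0)$ spans the unstable direction and is continuous in $q$, the function $r$ is continuous on $\bigcup_I\Lambda_I$. Extend it continuously to $\mathcal O$. By Proposition~\ref{p.ren}(c), $|\bx_k'|\asymp\tau_k$ for large $k$, and $\log(|\bx_{k+1}'|/|\bx_k'|)-r(\bx_k)\to0$ uniformly. Hence $\log\tau_{6n}=\mathsf S_nr_6(\bx_0)+o(n)$.

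For $\nu$, put $\varphi=-6\log\phi$ and $u=\pm(r_6-6\lambda\circ I)$. For $\mu_{\omega_*}$, let $\varphi$ be either of $\varphi_\pm$, and define $u$ using $\lambda_*$. On each $\Lambda_I$, the potential $\varphi$ has pressure zero, and $u$ has integral zero against its unique equilibrium state. It suffices to bound the measure of $\{E\in\Sigma_0:\mathsf S_nu(\bx_0(E))\ge\eps n\}$.

Take a Vitali family of level $6n$ for this set, with centers $E_i$. By \eqref{e.ell} or \eqref{e.sym}, we need only show that $\sum_i\exp\mathsf S_n\varphi(\bx_0(E_i))$ decays exponentially. Split $\Sigma_0$ into finitely many pieces of small diameter. For two centers $E_i\ne E_{i'}$ in one piece, let $l\le n$ be the last index with $\tau_{6l}(E_i)|E_i-E_{i'}|\le\zeta_0$. Then $|\bx_{6l}(E_i)-\bx_{6l}(E_{i'})|\ge c$ by \eqref{e.sep}. So the points $\bx_0(E_i)$ of one piece are $(n,c')$-separated under $\cT^6$, for some $c'>0$.

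By Proposition~\ref{p.var}, the exponential growth rate of the sum is at most $h(m)+\int\varphi\,dm$ for an invariant measure $m$ with $\int u\,dm\ge\eps$. Each ergodic component of $m$ lives on some $\Lambda_I$ and contributes at most zero. The contribution vanishes only for an equilibrium state. Since $\int u\,dm>0$, components that are not equilibrium states have positive weight. Hence the rate is negative.
\end{proof}

\subsection{Proofs of Theorem~\ref{t.weak} and Corollary~\ref{c.exp}}

\begin{proof}[Proof of Theorem~\ref{t.weak}]
By Lemma~\ref{l.ld} and \eqref{e.ell}, $\log\ell_t(E)/\log t\to d(I(E))$ for $\nu$-almost every $E$. For almost every $\omega$, the exceptional set is $\mu_\omega$-null. The function $d$ is analytic and not constant, so the level sets of $d\circ I$ are countable and carry no spectral mass. Theorem~\ref{t.main} now gives, for every $\alpha>0$,
\begin{equation}\label{e.strong}
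U^{-t}\,1_{\{|X|\le t^\alpha\}}\,U^t\to1_{\{d\circ I\le\alpha\}}(U)\qquad\text{strongly}.
\end{equation}
This proves (a). The same argument proves (b), using Lemma~\ref{l.sym} and Proposition~\ref{p.dim}. Note that shifting $\omega$ changes $\mu_\omega$ by a bounded density.

Applied to a fixed vector, both sides of \eqref{e.strong} are continuous in $\omega$. For the right side, this holds because the indicator has countably many discontinuities and $U_\omega$ has no eigenvalues. Consider the $\omega$ for which \eqref{e.strong} holds along some sequence of times, simultaneously for all rational $\alpha$. They form a $G_\delta$ set, which is dense by (a). The analogous set for $d_*$ is dense by (b) and minimality. On the intersection, the two limits differ for some rational $\alpha$, since $d\circ I\ne d_*\circ I$ off a countable set. They then have different expectations in some finitely supported state. This proves (c).
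\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.exp}]
The trigonometric polynomial $\hat\psi$ has finitely many zeros, and $\Sigma$ has no isolated points. So $\mu_\psi$ has support $\Sigma$ by Proposition~\ref{p.meas}(b). Also, if $\liminf\Prob(|X_t|>t^\alpha)>0$, then all four exponents are at least $\alpha$ for every $p$.

(a) At a regular point, the trace orbit accumulates on $\Lambda_I$. Given $s>1+\sqrt I$, we thus have $|x_k|\le s$ for large $k$. Then
$$
|x_{k+1}'|\le2s|x_k'|+2s|x_{k-1}'|+|x_{k-2}'|,
$$
so $\tau_k\asymp|\bx_k'|=O((2s+1)^k)$. By \eqref{e.ell}, $\liminf\log\ell_t/\log t\ge\log\phi/\log(3+2\sqrt I)$. Now apply Theorem~\ref{t.main}.

(b) The lower bound follows from Theorem~\ref{t.weak}(a). If $I$ vanishes somewhere on $\Sigma$, then the supremum equals $1$ by Proposition~\ref{p.dim}, and the upper bound is trivial.

Otherwise take $\Sigma_0=\Sigma$ and $\max_\Sigma d\circ I<\alpha_0<\alpha_1<\alpha_2<\alpha$. By Lemma~\ref{l.ld}, Markov's inequality, and the Borel--Cantelli lemma, almost every $\omega$ satisfies $\mu_\omega\{\tau_k<\phi^{k/\alpha_0}\}\le C_\omega e^{-ck}$. Apply Lemma~\ref{l.jack} to $f=e^{itE}$, with $\phi^{j-m}\asymp t^{\alpha_1}$ and $\phi^j\asymp t^{\alpha_2}$. The polynomial has degree $o(t^\alpha)$, and
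$$
|P-f|\le Ct^{\alpha_1-\alpha_2}+Ct^{1-\alpha_1/\alpha_0}
$$
outside a set whose measure decays like a power of $t$. Hence $\Prob(|X_t|>t^\alpha)=O(t^{-p_0})$ for some $p_0>0$ independent of $\psi$. Since $|X_t|\le t+C$, we get $\mathbb E|X_t|^p=O(t^{\alpha p})$ for $p\le p_0$.

(c) On $\Sigma$, Lemma~\ref{l.trace} gives $|x_1|\le\sec\theta_b+\sqrt I$. Multiplying by $\cos\theta_a\cos\theta_b$, we find
$$
1-|\sin\theta_b|\le\cos\theta_a+4|\sin E| .
$$
So $\min_\Sigma I\to\infty$ as $\theta_a\to\pi/2$, by \eqref{e.inv}. By Theorem~\ref{t.weak}(b) we can then choose
$$
\max_\Sigma d_*\circ I<\alpha<\alpha'<\max_\Sigma d\circ I .
$$
The upper bound in (b) applies to $\omega_*$ and its shifts, with $d_*$ in place of $d$ and with a common $p_0$. For small $p$, the exponents are therefore below $\alpha$ on this orbit, while they exceed $\alpha'$ almost surely. At each fixed time the averaged moments are continuous in $\omega$. So the $\omega$ for which they are infinitely often below $t^{\alpha p}$, and infinitely often above $t^{\alpha'p}$, form a dense $G_\delta$ set.
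\end{proof}

\begin{appendix}

\section{Hyperbolicity and Thermodynamic Formalism}

We state here the results from dynamics that were used above. The first is due to Casdagli \cite{Cas} for large $I$, to Damanik and Gorodetski \cite{DG09} for small $I$, and to Cantat \cite{Can} in general.

\begin{prop}\label{p.hyp}
For every $I>0$, $\Lambda_I$ is a Cantor set. It is a locally maximal, topologically mixing hyperbolic set for the trace map on the level surface of $I$. Its topological entropy is $\log\phi$.
\end{prop}

We use the standard consequences; see \cite{KH}. A totally disconnected locally maximal hyperbolic set is conjugate to a subshift of finite type, and its unstable direction is H\"older continuous. In the mixing case, periodic points are dense and every H\"older potential has a unique equilibrium state.

\begin{prop}\label{p.an}
Let $w$ be real analytic on $\{I>0\}$. The pressure of $sr_6+w$ for $\cT^6$ on $\Lambda_I$ is real analytic in $(s,I)$. So is its derivative in $s$, which is the integral of $r_6$ against the equilibrium state.
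\end{prop}

This combines two standard facts. In an analytic family of maps, the conjugacies given by structural stability depend analytically on the parameter in a H\"older norm \cite{KKPW}. One applies this to the projectivized derivative, for which the unstable directions form a hyperbolic set. Secondly, the pressure is analytic on H\"older potentials \cite{Ru}. For the function $d$, analyticity is due to Pollicott \cite{Po}.

\begin{prop}[\cite{DG12,DGY}]\label{p.dim}
We have $0<d(I)<1$ and $d(I)\to1$ as $I\to0$. As $I\to\infty$, $d(I)\log I\to\frac{5+\sqrt5}2\log\phi$.
\end{prop}

The last statement is the main step in Misiurewicz's proof of the variational principle; see the proof of \cite[Theorem~9.10]{W}. Here $h(m)$ denotes entropy.

\begin{prop}\label{p.var}
Let $\varphi$ and $u$ be continuous functions on a compact metric space with a continuous self-map. For infinitely many $n$, let $\mathcal Y_n$ be a nonempty $(n,c)$-separated set on which $\mathsf S_nu\ge\eps n$. Then some invariant probability measure $m$ satisfies $\int u\,dm\ge\eps$ and
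$$
\limsup_n\frac1n\log\sum_{y\in\mathcal Y_n}e^{\mathsf S_n\varphi(y)}\le h(m)+\int\varphi\,dm .
$$
\end{prop}

\end{appendix}

\begin{thebibliography}{KKPW}

\bibitem[ARW]{ARW} A.~Algom, F.~Rodriguez Hertz, Z.~Wang, Pointwise normality and Fourier decay for self-conformal measures, \textit{Adv.\ Math.} \textbf{393} (2021).

\bibitem[Bi]{Bi} G.~Birkhoff, Extensions of Jentzsch's theorem, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{85} (1957).

\bibitem[Can]{Can} S.~Cantat, Bers and H\'enon, Painlev\'e and Schr\"odinger, \textit{Duke Math.\ J.} \textbf{149} (2009).

\bibitem[CGMV]{CGMV} M.~J.~Cantero, F.~A.~Gr\"unbaum, L.~Moral, L.~Vel\'azquez, Matrix-valued Szeg\H{o} polynomials and quantum random walks, \textit{Comm.\ Pure Appl.\ Math.} \textbf{63} (2010).

\bibitem[Cao]{Cao} J.~Cao, Almost sure frequency independence of the transport exponents of Sturmian Hamiltonians, arXiv:2612.42248.

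\bibitem[Cas]{Cas} M.~Casdagli, Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation, \textit{Comm.\ Math.\ Phys.} \textbf{107} (1986).

\bibitem[DEGT]{DEGT} D.~Damanik, M.~Embree, A.~Gorodetski, S.~Tcheremchantsev, The fractal dimension of the spectrum of the Fibonacci Hamiltonian, \textit{Comm.\ Math.\ Phys.} \textbf{280} (2008).

\bibitem[DFO]{DFO} D.~Damanik, J.~Fillman, D.~C.~Ong, Spreading estimates for quantum walks on the integer lattice via power-law bounds on transfer matrices, \textit{J.\ Math.\ Pures Appl.} \textbf{105} (2016).

\bibitem[DG1]{DG09} D.~Damanik, A.~Gorodetski, Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian, \textit{Nonlinearity} \textbf{22} (2009).

\bibitem[DG2]{DG12} D.~Damanik, A.~Gorodetski, The density of states measure of the weakly coupled Fibonacci Hamiltonian, \textit{Geom.\ Funct.\ Anal.} \textbf{22} (2012).

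\bibitem[DGY]{DGY} D.~Damanik, A.~Gorodetski, W.~Yessen, The Fibonacci Hamiltonian, \textit{Invent.\ Math.} \textbf{206} (2016).

\bibitem[DMY]{DMY} D.~Damanik, P.~Munger, W.~N.~Yessen, Orthogonal polynomials on the unit circle with Fibonacci Verblunsky coefficients, II.\ Applications, \textit{J.\ Stat.\ Phys.} \textbf{153} (2013); arXiv:1305.6647.

\bibitem[ELS]{ELS} B.~Eichinger, M.~Luki\'c, B.~Simanek, An approach to universality using Weyl $m$-functions, arXiv:2108.01629.

\bibitem[KH]{KH} A.~Katok, B.~Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KKPW]{KKPW} A.~Katok, G.~Knieper, M.~Pollicott, H.~Weiss, Differentiability and analyticity of topological entropy for Anosov and geodesic flows, \textit{Invent.\ Math.} \textbf{98} (1989).

\bibitem[KKL]{KKL} R.~Killip, A.~Kiselev, Y.~Last, Dynamical upper bounds on wavepacket spreading, \textit{Amer.\ J.\ Math.} \textbf{125} (2003).

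\bibitem[Ko]{Ko} N.~Konno, A new type of limit theorems for the one-dimensional quantum random walk, \textit{J.\ Math.\ Soc.\ Japan} \textbf{57} (2005).

\bibitem[Le]{Le} G.~Leclerc, Fourier decay of equilibrium states and the Fibonacci Hamiltonian, arXiv:2507.23731.

\bibitem[LS]{LS} J.~Li, T.~Sahlsten, Trigonometric series and self-similar sets, \textit{J.\ Eur.\ Math.\ Soc.} \textbf{24} (2022).

\bibitem[MT]{MT} G.~Mastroianni, V.~Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, \textit{Constr.\ Approx.} \textbf{16} (2000).

\bibitem[Pi]{Pi} F.~Pi\'echon, Anomalous diffusion properties of wave packets on quasiperiodic chains, \textit{Phys.\ Rev.\ Lett.} \textbf{76} (1996).

\bibitem[Po]{Po} M.~Pollicott, Analyticity of dimensions for hyperbolic surface diffeomorphisms, \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{143} (2015).

\bibitem[Ro]{Ro} J.~A.~G.~Roberts, Escaping orbits in trace maps, \textit{Physica A} \textbf{228} (1996).

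\bibitem[Ru]{Ru} D.~Ruelle, \textit{Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem[Su]{Su} A.~S\"ut\H{o}, The spectrum of a quasiperiodic Schr\"odinger operator, \textit{Comm.\ Math.\ Phys.} \textbf{111} (1987).

\bibitem[W]{W} P.~Walters, \textit{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
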